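\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\newcommand{\bfA}{{\bf A}}
\newcommand{\bfB}{{\bf B}}
\newcommand{\bfL}{{\bf L}}
\newcommand{\bfW}{{\bf W}}
\newcommand{\bfPi}{{\boldsymbol\Pi}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Tails of triangular stochastic recurrence equations]
{A short proof of the componentwise tail asymptotics for bivariate triangular stochastic recurrence equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damek, Matsui and \'Swi\k{a}tkowski found the tails of the stationary solution to a bivariate stochastic recurrence equation with triangular matrices whose diagonal entries have different Kesten indices. We give a short proof of their theorem, constants included, under the original hypotheses. The decomposition of the solution into series and the estimates of remainders are replaced by one elementary inequality for a scalar fixed point equation. Applied to $n$ steps of the recursion, it traps the tail between two bounds whose ratio tends to one.
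\end{abstract}

\maketitle

\section{Introduction}
Let $(\bfA_t,\bfB_t)$ be i.i.d.\ pairs consisting of a $d\times d$ matrix and a vector. The subject of this note is the stationary solution of the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
\bfW_t=\bfA_t\bfW_{t-1}+\bfB_t,\qquad t\in\Z.
\end{equation}
Kesten \cite{Kesten} showed that, for non-negative matrices satisfying irreducibility and moment conditions, the coordinates of $\bfW_t$ have power tails with a common index. For $d=1$, Goldie \cite{Goldie} gave a proof by implicit renewal theory, with a formula for the constant. The book \cite{BDM} surveys this theory.

Triangular matrices are reducible, and the coordinates need not share an index. Let $d=2$, let $\bfA_t$ be upper triangular, and let its other entries and those of $\bfB_t$ be positive. Suppose that the diagonal entries satisfy $\E A_1^{\alpha_1}=\E A_4^{\alpha_2}=1$. The second coordinate $W_2$ solves a scalar SRE and has index $\alpha_2$. For the first, Damek, Matsui and \'Swi\k{a}tkowski \cite[Theorem 3.2]{DMS} proved that
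\begin{itemize}
\item $\P(W_1>x)\sim \ov c_1x^{-\alpha_1}$ when $\alpha_1<\alpha_2$,
\item $\P(W_1>x)\sim \wt c_1x^{-\alpha_2}$ when $\alpha_1>\alpha_2$.
\end{itemize}
Their result was extended to higher dimensions by Matsui and \'Swi\k{a}tkowski \cite{MS}, to BEKK models by Matsui and Pedersen \cite{MP}, and to signed coefficients by Damek and Matsui \cite{DM}. Equal indices, which we do not consider, are treated in \cite{DZ,DM}.

The harder case is $\alpha_1>\alpha_2$. In \cite{DMS} the series for $W_1$ is cut into four parts: the solution of an auxiliary SRE, a main term, a finite double sum and an infinite remainder. Each part has its own estimate. The constants of the main terms are then bounded uniformly in the truncation level, and a convergent subsequence is taken. The proofs in \cite{MS,DM} also start from a decomposition of this series.

We use the series only to see that the solution exists. Our tool is Lemma \ref{lem}: if $X\stackrel{d}{=}QX+R$ with $Q$ independent of $X$, then the tail of $X$ is asymptotically at most that of $R$ times a factor which is close to $1$ when $\E Q^s$ is small. Here $s$ is the tail index of $R$, and $R$ may depend on $X$ in any way. Taking $n$ steps of \eqref{sre} gives such an equation for $W_1$, in which $\E Q^{\alpha_2}$ is exponentially small and $R$ is an affine function of $W_2$. The result is the single chain of inequalities \eqref{sandwich}, which gives existence, finiteness, positivity and the value of the limit together. The same lemma supplies the moments needed when $\alpha_1<\alpha_2$. Neither case has to be split according to whether an index exceeds $1$ or $2$.

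Several ingredients are inherited. The main term of the $n$-step expansion, its evaluation by Breiman's argument \cite{Breiman}, and the use of Goldie's theorem with H\"older's inequality for $\alpha_1<\alpha_2$ all come from \cite{DMS}; see also \cite{MS}. Lemma \ref{lem} is a one-sided relative of the theorem of Grincevi\v{c}ius \cite{Grin} and Grey \cite{Grey}. That theorem requires $(Q,R)$ to be independent of $X$, so it does not apply here. Truncating a quantity in order to absorb it into the left-hand side is familiar from good-$\lambda$ inequalities \cite{Burk}.

The proof is contained in Sections \ref{sec:model} and \ref{sec:tails}, and the only result it quotes is Goldie's scalar theorem. The remaining sections record consequences.

\section{Bivariate stochastic recurrence equations}\label{sec:model}

\subsection{The model}
As in \cite{DMS}, write
\[
\bfW_t=\begin{pmatrix}W_{1,t}\\ W_{2,t}\end{pmatrix},\qquad
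\bfA_t=\begin{pmatrix}A_{1,t}&A_{2,t}\\0&A_{4,t}\end{pmatrix},\qquad
\bfB_t=\begin{pmatrix}B_{1,t}\\ B_{2,t}\end{pmatrix}.
\]
The five coefficients are a.s.\ strictly positive, and for fixed $t$ they may depend on each other arbitrarily. The time index is dropped when only the law matters. With $D_t=A_{2,t}W_{2,t-1}+B_{1,t}$, equation \eqref{sre} reads
\begin{equation}\label{coord}
W_{1,t}=A_{1,t}W_{1,t-1}+D_t,\qquad W_{2,t}=A_{4,t}W_{2,t-1}+B_{2,t}.
\end{equation}
Our standing hypotheses are those of \cite[Theorem 3.2]{DMS}: for some $\alpha_1,\alpha_2>0$,
\begin{equation}\label{hyp}
\begin{gathered}
\E A_1^{\alpha_1}=1,\qquad \E A_1^{\alpha_1}\log^+A_1<\infty,\qquad \E B_1^{\alpha_1}<\infty,\\
\E A_4^{\alpha_2}=1,\qquad \E A_4^{\alpha_2}\log^+A_4<\infty,\qquad \E B_2^{\alpha_2}<\infty,\\
\E A_2^{\min(\alpha_1,\alpha_2)}<\infty,\qquad \log A_1\text{ and }\log A_4\text{ are non-arithmetic}.
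\end{gathered}
\end{equation}
In particular $A_1$ and $A_4$ are not constant. By Jensen's inequality, $\E A_1^s<1$ for $0<s<\alpha_1$ and $\E A_4^s<1$ for $0<s<\alpha_2$.

Put $\Pi_n^{(j)}=A_{j,0}A_{j,-1}\cdots A_{j,1-n}$, empty products being the identity. Then
\[
\bfPi_n:=\bfA_0\bfA_{-1}\cdots\bfA_{1-n}=\begin{pmatrix}\Pi_n^{(1)}&M_n\\0&\Pi_n^{(4)}\end{pmatrix},
\]
where
\begin{equation}\label{Mn}
M_n=\sum_{i=1}^n\Pi^{(1)}_{i-1}\,A_{2,1-i}\,A_{4,-i}\cdots A_{4,1-n}.
\end{equation}
After $n$ steps, \eqref{sre} becomes
\begin{equation}\label{nstep}
\bfW_0=\bfPi_n\bfW_{-n}+\bfL_n,\qquad
\bfL_n=\begin{pmatrix}L_{1,n}\\ L_{2,n}\end{pmatrix}:=\sum_{i=0}^{n-1}\bfPi_i\bfB_{-i}.
\end{equation}

\subsection{Stationarity}\label{sec:stat}
We recall the standard construction. Fix $0<\varepsilon<\min(1,\alpha_1,\alpha_2)$ and let $\rho=\max(\E A_1^\varepsilon,\E A_4^\varepsilon)<1$. Subadditivity of $x^\varepsilon$ and \eqref{Mn} give $\E\|\bfPi_n\|^\varepsilon=O(n\rho^n)$. Hence, almost surely, $\bfPi_n\to0$ and $\bfL_n$ has a finite limit. This limit and its time shifts form a stationary solution of \eqref{sre}. It is the only one, since for any stationary solution the term $\bfPi_n\bfW_{-n}$ in \eqref{nstep} tends to $0$ in probability. By construction, $\bfW_{-n}$ is independent of $(\bfA_t,\bfB_t)_{t>-n}$.

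\section{Main results}

\subsection{Component-wise tail behavior}\label{sec:tails}
We work with $(0,\infty)$-valued random variables $Q,R,X$ such that
\begin{equation}\label{fp}
X\stackrel{d}{=}QX+R,\qquad Q\text{ is independent of }X.
\end{equation}
No independence is required of $R$. We quote the following from \cite[Lemma 2.2, Theorems 2.3 and 4.1]{Goldie}.

\begin{theorem}[Goldie]\label{goldie}
Let \eqref{fp} hold, let $\log Q$ be non-arithmetic, and let $\E Q^\alpha=1$ and $\E Q^\alpha\log^+Q<\infty$ for some $\alpha>0$. Then $m=\E Q^\alpha\log Q\in(0,\infty)$. If
\[
I:=\E\big[(QX+R)^\alpha-(QX)^\alpha\big]<\infty,
\]
then $x^\alpha\P(X>x)\to I/(\alpha m)$ as $x\to\infty$. The condition $I<\infty$ holds whenever $X$ is independent of $(Q,R)$ and $\E R^\alpha<\infty$.
\end{theorem}

Goldie's Theorem 2.3 is phrased in terms of $\int_0^\infty|\P(X>x)-\P(QX>x)|\,x^{\alpha-1}dx$. Here the difference is $\P(QX\le x<QX+R)$, so the integral equals $I/\alpha$ by Tonelli's theorem. Note that $I>0$, because $R>0$.

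The second equation in \eqref{coord} is covered by the last sentence of Theorem \ref{goldie}. Thus
\begin{equation}\label{W2}
\P(W_{2,0}>x)\sim c_2x^{-\alpha_2},\qquad
c_2=\frac{\E\big[W_{2,0}^{\alpha_2}-(A_{4,0}W_{2,-1})^{\alpha_2}\big]}{\alpha_2\,\E A_4^{\alpha_2}\log A_4}\in(0,\infty).
\end{equation}
The theorem we reprove concerns the first coordinate.

\begin{theorem}[Damek, Matsui and \'Swi\k{a}tkowski]\label{main}
Under \eqref{hyp}, as $x\to\infty$,
\[
\P(W_{1,0}>x)\sim
\begin{cases}
\ov c_1x^{-\alpha_1}&\text{if }\alpha_1<\alpha_2,\\
\wt c_1x^{-\alpha_2}&\text{if }\alpha_1>\alpha_2.
\end{cases}
\]
In each case the constant is finite and strictly positive, and it is given by
\begin{align}
\ov c_1&=\frac{\E\big[(A_{1,0}W_{1,-1}+D_0)^{\alpha_1}-(A_{1,0}W_{1,-1})^{\alpha_1}\big]}{\alpha_1\,\E A_1^{\alpha_1}\log A_1},\label{cbar}\\
\wt c_1&=c_2\lim_{n\to\infty}\E M_n^{\alpha_2}.\label{ctilde}
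\end{align}
\end{theorem}

\begin{remark}
These are the constants obtained in the proof in \cite{DMS}, and they agree with \cite[Table 1]{DM}. The statement in the arXiv version of \cite{DMS} has two misprints. In \eqref{cbar} it has the factor $2/\alpha_1$ in place of $1/(\alpha_1\E A_1^{\alpha_1}\log A_1)$. In \eqref{ctilde} it has the limit inside the expectation, which would give $0$, since $M_n\to0$ a.s.\ by Section \ref{sec:stat}.
\end{remark}

For $s>0$ write $T_s(X)=\limsup_{x\to\infty}x^s\,\P(X>x)$.

\begin{lemma}\label{lem}
If \eqref{fp} holds and $r:=(\E Q^s)^{1/(1+s)}<1$, then
\[
T_s(X)\le(1-r)^{-1-s}\,T_s(R).
\]
\end{lemma}

\begin{proof}
We may assume that $T_s(R)<\infty$, so that $g(x)=x^s\P(R>(1-r)x)$ is bounded on $(0,\infty)$. For $\delta\ge0$ put $f_\delta(x)=x^s(\P(X>x)-\delta)$. In the inequality
\[
\P(X>x)\le\P(QX>rx)+\P(R>(1-r)x),
\]
subtract $\delta$, multiply by $x^s$ and condition on $Q$. This gives
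\begin{equation}\label{contr}
f_\delta(x)\le\E\big[(Q/r)^sf_\delta(rx/Q)\big]+g(x),\qquad\text{where }\E(Q/r)^s=r.
\end{equation}
For $\delta>0$ the function $f_\delta$ is negative for large $x$, so its supremum is finite. By \eqref{contr}, $\sup f_\delta\le r\sup f_\delta+\sup g$, and therefore $f_\delta\le(1-r)^{-1}\sup g$. Letting $\delta\downarrow0$ shows that $f_0$ is bounded. Fatou's lemma now applies to \eqref{contr} with $\delta=0$ and yields
\[
T_s(X)\le r\,T_s(X)+(1-r)^{-s}\,T_s(R).
\]
Since $T_s(X)<\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=\min(\alpha_1,\alpha_2)$.

\smallskip\noindent
{\bf Case $\alpha_1>\alpha_2$.} Fix $n\ge1$. The first row of \eqref{nstep} is
\begin{equation}\label{row}
W_{1,0}=\Pi_n^{(1)}W_{1,-n}+S_n,\qquad S_n:=M_nW_{2,-n}+L_{1,n}.
\end{equation}
The entries of $\bfPi_n$ and $\bfL_n$ have finite moments of order $\alpha$, being finite sums of products of independent factors with this property. They are independent of $W_{2,-n}$, so by \eqref{W2}
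\[
x^\alpha\,\P(S_n>x\mid\bfPi_n,\bfL_n)\to c_2M_n^\alpha,\qquad x\to\infty.
\]
Since $S_n\le(M_n+L_{1,n})(1+W_{2,-n})$, the left side is at most $K(M_n+L_{1,n})^\alpha$, where $K=\sup_{y>0}y^\alpha\P(1+W_2>y)<\infty$. By dominated convergence,
\begin{equation}\label{breiman}
x^\alpha\,\P(S_n>x)\to c_2\E M_n^\alpha\in(0,\infty).
\end{equation}
Let $r=(\E A_1^\alpha)^{1/(1+\alpha)}<1$. We have $W_{1,0}\ge S_n$, and Lemma \ref{lem} applies to \eqref{row} with $s=\alpha$ and with $r^n$ in place of $r$. Hence
\begin{equation}\label{sandwich}
c_2\E M_n^\alpha\le\liminf_{x\to\infty}x^\alpha\P(W_1>x)\le T_\alpha(W_1)\le\frac{c_2\E M_n^\alpha}{(1-r^n)^{1+\alpha}}.
\end{equation}
The two middle terms are thus positive and finite, and they do not depend on $n$. The ratio of the outer terms tends to $1$. So the middle terms are equal, and the outer terms converge to their common value. This proves the first case, with \eqref{ctilde}.

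\smallskip\noindent
{\bf Case $\alpha_1<\alpha_2$.} By Theorem \ref{goldie} with $(Q,R,X)=(A_{1,0},D_0,W_{1,-1})$, it suffices to show that $\Delta=W_{1,0}^\alpha-(W_{1,0}-D_0)^\alpha$ is integrable. Put
\[
N=A_{1,0}+A_{2,0}+B_{1,0},\qquad U=1+W_{2,-1},\qquad V=U+W_{1,-1}.
\]
Then $D_0\le NU$ and $W_{1,0}\le NV$, where $N$ is independent of $(U,V)$ and $\E N^\alpha<\infty$. Fix $\beta\in(\alpha,\alpha_2)$. By \eqref{W2} we have $\E U^\beta<\infty$, and so $\E D_0^\alpha<\infty$. Lemma \ref{lem} gives $T_s(W_1)=0$ for every $s\in(0,\alpha)$. Hence $V$ has all moments of positive order below $\alpha$.

Fix $0<\theta<\min(1,\alpha)$. For $t\in[0,1]$ we have $1-(1-t)^\alpha\le(1+\alpha)t\le(1+\alpha)t^\theta$. Taking $t=D_0/W_{1,0}$ gives
\[
\Delta\le(1+\alpha)D_0^\theta\,W_{1,0}^{\alpha-\theta}\le(1+\alpha)N^\alpha U^\theta V^{\alpha-\theta}.
\]
By independence and H\"older's inequality,
\[
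\E\Delta\le(1+\alpha)\,\E N^\alpha\,(\E U^\beta)^{\theta/\beta}(\E V^s)^{1-\theta/\beta},
\qquad s=\frac{\beta(\alpha-\theta)}{\beta-\theta}.
\]
This is finite, because $\beta>\alpha$ implies $s<\alpha$.
\end{proof}

\subsection{Regular variation}
For $\alpha:=\alpha_2<\alpha_1$, the vector $\bfW_0$ is regularly varying by \cite[Proposition 3.4]{DMS}. This too can be read off from the proof above. To describe the limit measure we borrow the change of measure used for equal indices in \cite{DM}. Under $\wt\P$, let the matrices $\bfA_t$ be i.i.d.\ with law $\E[A_4^{\alpha}{\bf 1}(\bfA\in\cdot)]$. By \eqref{Mn},
\[
\xi_n:=\frac{M_n}{\Pi_n^{(4)}}\quad\text{increases to}\quad
\xi:=\sum_{i=1}^\infty\frac{\Pi^{(1)}_{i-1}A_{2,1-i}}{\Pi_i^{(4)}}.
\]
Since $\E M_n^\alpha=\wt\E\xi_n^\alpha$, monotone convergence turns \eqref{ctilde} into
\begin{equation}\label{closed}
\wt c_1=c_2\,\wt\E\xi^{\alpha}<\infty.
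\end{equation}

\begin{proposition}
Assume \eqref{hyp} with $\alpha=\alpha_2<\alpha_1$. Then, vaguely on $[0,\infty]^2\setminus\{0\}$ as $x\to\infty$,
\[
x^\alpha\,\P(x^{-1}\bfW_0\in\cdot)\to\mu:=c_2\int_0^\infty\wt\P\big((t\xi,t)\in\cdot\big)\,\alpha t^{-\alpha-1}dt.
\]
\end{proposition}

\begin{proof}
It is enough to prove convergence on the complement $C$ of each rectangle $[0,u]\times[0,v]$ with $u,v>0$; see \cite[Lemma 6.1]{Resnick}. Given $(\bfPi_n,\bfL_n)$, the event $\{(S_n,W_{2,0})\in xC\}$ says that
\[
W_{2,-n}>\min\big((ux-L_{1,n})/M_n,\ (vx-L_{2,n})/\Pi_n^{(4)}\big).
\]
Dominated convergence, as for \eqref{breiman}, gives
\[
x^\alpha\,\P\big((S_n,W_{2,0})\in xC\big)\to c_2\E\max(M_n/u,\Pi_n^{(4)}/v)^\alpha=c_2\wt\E\max(\xi_n/u,1/v)^\alpha.
\]
The right side increases to $\mu(C)$ as $n\to\infty$. Replacing $S_n$ by $W_{1,0}\ge S_n$ changes the left side by at most $x^\alpha\P(S_n\le ux<W_{1,0})$. As $x\to\infty$ this error tends to $u^{-\alpha}(\wt c_1-c_2\E M_n^\alpha)$, which tends to $0$ as $n\to\infty$.
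\end{proof}

\subsection{Upper and lower bounds for constants}
Formula \eqref{closed} expresses $\wt c_1$ through a moment of one convergent series. In addition, \eqref{sandwich} approximates it from $n$ matrices with an exponentially small relative error.

\begin{corollary}
Assume \eqref{hyp} with $\alpha_1>\alpha_2$, and let $\tau=\E A_1^{\alpha_2}$. For every $n\ge1$,
\[
c_2\E M_n^{\alpha_2}\le\wt c_1\le\big(1-\tau^{n/(1+\alpha_2)}\big)^{-1-\alpha_2}\,c_2\E M_n^{\alpha_2}.
\]
\end{corollary}

\section{Application to bivariate GARCH$(1,1)$ processes}
The motivating example in \cite{DMS} is the process $X_{i,t}=\sigma_{i,t}Z_{i,t}$, $i=1,2$, with i.i.d.\ noise vectors $(Z_{1,t},Z_{2,t})$. Its squared volatilities $\bfW_t=(\sigma_{1,t}^2,\sigma_{2,t}^2)'$ solve \eqref{sre} with a constant positive vector $\bfB_t$ and
\[
\bfA_t=\begin{pmatrix}a_{11}Z_{1,t-1}^2+b_{11}&a_{12}Z_{2,t-1}^2+b_{12}\\0&a_{22}Z_{2,t-1}^2+b_{22}\end{pmatrix},
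\qquad a_{ij},b_{ij}>0.
\]
Suppose that the noise has a density and that $A_1,A_4$ meet the moment conditions in \eqref{hyp} with $\alpha_1\ne\alpha_2$. The density makes $\log A_1$ and $\log A_4$ non-arithmetic, and $A_2/A_4$ is bounded, so all of \eqref{hyp} holds. Theorem \ref{main} and \eqref{W2} then recover \cite[Corollary 4.1]{DMS}: the variables $\sigma_{1,t}^2$ and $\sigma_{2,t}^2$ have power tails with indices $\min(\alpha_1,\alpha_2)$ and $\alpha_2$, respectively.

\end{document}
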